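\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Eff}{\mathcal{E}\!\mathit{ff}}
\newcommand{\GPD}{\mathbb{GPD}}
\newcommand{\EQ}{\mathbb{EQ}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\ev}{\operatorname{ev}}

\title{Univalent polymorphism via groupoids in the effective topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van den Berg has proved the existence of two path categories with homotopy $\Pi$-types in which there is an impredicative univalent universe and propositional resizing holds. The first has the effective topos as its homotopy category and has a universe of propositions; the second has a universe of discrete sets. We give a short and complete proof of both theorems from a single construction: ordinary groupoids in the effective topos whose objects form a partitioned assembly. No weak higher-dimensional structures occur, and no algorithm has to be written down. From realizability we need only the standard facts on projective objects and the observation that a tracked function preserves the relation of having the same realizer.
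\end{abstract}

\maketitle

\section{Introduction}

Realizability is the traditional source of impredicative universes, the basic example being given by the subquotients of the natural numbers in Hyland's effective topos $\Eff$ \cite{hyland82,hyland88,hrr90}. Homotopy Type Theory asks two more things of such a universe: it should be univalent, and it should contain every proposition (resizing). These demands are not met automatically. In cubical assemblies, for instance, there is an impredicative univalent universe for which resizing fails \cite{uemura}.

In \cite{vdb}, van den Berg showed that they can all be met in the setting of path categories. He built a path category $\mathbb{EFF}$ with homotopy $\Pi$-types, whose homotopy category is $\Eff$ and in which the discrete propositional fibrations form an impredicative class with a univalent representation. He then built a second one, $\mathbb{EFF}_1$, in which the same is true of the fibrations of discrete sets. Resizing holds in both. The objects of these categories are locally codiscrete bigroupoids and tricategories, respectively, in which every operation and every coherence cell is computable. The theory is developed once for each category, and several long verifications, notably those for $\Pi$-types, are omitted.

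The aim of this paper is to prove these two theorems in a simpler way. We use one category, $\GPD$, which consists of the groupoids in $\Eff$ whose object of objects is a partitioned assembly, with the usual functors between them. The role of $\mathbb{EFF}$ is played by its full subcategory $\EQ$ of equivalence relations. Since partitioned assemblies are projective, one may choose for every object of such a groupoid, and this lets the elementary homotopy theory of groupoids go through in the internal logic of $\Eff$. As a result, the coherence cells become equations and the trackings disappear from view.

For impredicativity we use the following criterion: a fibration is discrete precisely when any two objects in one fibre which have the same realizer are isomorphic in that fibre. \emph{Every} map of partitioned assemblies preserves the relation of having the same realizer. Applying this to the evaluation map proves closure under arbitrary products in a few lines, with no need to know what the realizers of a product are. Resizing is immediate from the criterion. The universe is the groupoid of subquotients of the natural numbers and bijections between them.

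Most of the ingredients have a history. The criterion is a form of a characterisation of discreteness in \cite[Sections 5 and 10]{vdb}, which goes back to Freyd's orthogonality condition \cite{hrr90}; what is different here is that we derive all closure properties from it. Our fibrations, equivalences and covers come from the homotopy theory of internal categories of Everaert, Kieboom and Van der Linden \cite{ekv}. The formula for products is that of Giraud and Conduch\'e \cite{giraud,conduche}, and the universe is modelled on that of Hofmann and Streicher \cite{hs}. Rosolini presented $\Eff$ as a homotopy quotient in \cite{rosolini}.

The closest construction we know of is due to Agwu \cite{agwu}. He obtains an impredicative univalent universe of modest sets in the category of all groupoids in assemblies, and he shows that the $0$-types among those with a partitioned assembly of objects present the realizability topos. So Corollary \ref{hoeff} below is essentially his. We differ in allowing the arrows to form an arbitrary object of $\Eff$, which our universe requires (Remark \ref{notassembly}). Other groupoid models are due to Speight \cite{speight} and Hughes \cite{hughes}. Awodey and Emmenegger \cite{ae} recover $\Eff$ from coherent presheaves of groupoids on partitioned assemblies, leaving products and an impredicative universe to later work. There are also realizability $\infty$-toposes, due to Anel, Awodey and Barton (see \cite{awodey}) and to Maruyama \cite{maruyama1,maruyama2}; the latter obtains products and univalent universes by higher exact completion. We use none of this machinery.

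Two points should be made clear. First, the theorems in question are existence statements, and our witnesses are not the categories of \cite{vdb}. All notions occurring in the statements, including discreteness, are defined as they are there, and our universe of sets contains exactly the subquotients of the natural numbers. Secondly, we work in {\bf ZFC}. This is also the metatheory of the two theorems in \cite{vdb}, where choice is used for resizing and cannot be avoided (Remark \ref{choice}). However, \cite{vdb} obtains the remaining clauses constructively, for a suitable definition of $\Eff$, and we do not reprove that refinement.

\section{Path categories}

This section fixes terminology, following \cite{bm} and \cite[Section 2]{vdb}.

\subsection{Definition} Consider a category with two distinguished classes of maps, \emph{fibrations} and \emph{equivalences}. A map in both classes is a \emph{trivial fibration}. A \emph{path object} for $X$ consists of an equivalence $r: X \to PX$ and a fibration $(s,t): PX \to X \times X$ whose composite is the diagonal.

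\begin{defi}
Such a category is a \emph{path category} if the following hold.
\begin{enumerate}
\item The fibrations include the isomorphisms and are closed under composition.
\item There is a terminal object and all maps to it are fibrations.
\item Fibrations can be pulled back along all maps, and their pullbacks are fibrations.
\item The equivalences include the isomorphisms, and if $gf$ and $hg$ are equivalences, then so are $f$, $g$, $h$ and $hgf$.
\item Path objects exist.
\item Pullbacks of trivial fibrations are trivial.
\item Each trivial fibration has a section.
\end{enumerate}
\end{defi}

For a fibration $B \to A$ we write $P_AB$ for a path object relative to $A$, that is, a factorisation of the same kind of $B \to B \times_A B$. Two maps $h, h': C \to B$ which agree over $A$ are \emph{fibrewise homotopic}, written $h \simeq_A h'$, if $(h,h')$ lifts to $P_AB$. For $A = 1$ they are simply called \emph{homotopic}, and identifying homotopic maps gives the \emph{homotopy category}. The choice of path objects is immaterial \cite[Section 2]{bm}.

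A fibration $B \to A$ is \emph{propositional} if $P_AB \to B \times_A B$ is trivial, and it is a \emph{fibration of sets} if $P_AB \to B \times_A B$ is propositional.

\subsection{Transport and univalence} A \emph{transport structure} on a fibration $f: B \to A$ is a map $\Gamma: B \times_A PA \to B$, with the pullback taken along $s$, such that $f\Gamma = t \circ \mathrm{pr}_2$ and $\Gamma(1, rf) \simeq_A 1$. One always exists \cite[Theorem 2.26]{bm}. A homotopy $H: C \to PA$ from $k$ to $l$ then induces a map $k^*B \to l^*B$ over $C$, namely $(c,b) \mapsto (c, \Gamma(b, Hc))$. The fibration is \emph{univalent} if, for all $k, l: C \to A$, each equivalence $k^*B \to l^*B$ over $C$ is fibrewise homotopic to a map induced in this way.

\subsection{Function spaces} Let $g: Z \to Y$ and $f: Y \to X$ be fibrations. A \emph{homotopy $\Pi$-type} for them is a fibration $\Pi_f Z \to X$ together with a map $\varepsilon: \Pi_f Z \times_X Y \to Z$ over $Y$ with the following property. Given any $A \to X$ and any $m: A \times_X Y \to Z$ over $Y$, there is a map $M: A \to \Pi_f Z$ over $X$ with $\varepsilon(M \times_X 1) \simeq_Y m$, and it is unique up to $\simeq_X$. This property determines $\Pi_f Z$ up to equivalence over $X$.

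\subsection{Small fibrations} A fibration $f': B' \to A'$ is a \emph{homotopy pullback} of a fibration $f: B \to A$ if there are a map $A' \to A$ and an equivalence $B' \to A' \times_A B$ over $A'$. A \emph{class of small fibrations} is a class of fibrations which contains the isomorphisms and is closed under composition and homotopy pullback. It is \emph{impredicative} if $\Pi_f Z \to X$ is small whenever $Z \to Y$ is small and $f: Y \to X$ is any fibration. It satisfies \emph{resizing} if it contains all propositional fibrations. A \emph{representation} is a small fibration of which every small fibration is a homotopy pullback.

\section{The path categories $\GPD$ and $\EQ$}

\subsection{Partitioned assemblies} A \emph{partitioned assembly} is a set $P$ with a function $\rho: P \to \mathbb{N}$; the number $\rho(p)$ is the \emph{realizer} of $p$. A morphism is a function $h$ such that $\rho(hp)$ can be obtained from $\rho(p)$ by a partial recursive function. Finite limits are formed as for sets, and an element of a product or pullback is realized by the coded pair of the realizers of its components. Apart from the fact that $\Eff$ is a topos with natural numbers object $N = (\mathbb{N}, \mathrm{id})$, we need only one result about it.

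\begin{theo}[Robinson and Rosolini \cite{rr}; see also \cite{vanoosten}]\label{rr}
The partitioned assemblies form a full subcategory of $\Eff$, and the inclusion preserves finite limits. Each partitioned assembly is projective in $\Eff$, and each object of $\Eff$ admits an epimorphism from a partitioned assembly.
\end{theo}

For a partitioned assembly $P$, the function $\rho$ is a morphism $P \to N$. We denote its kernel pair by $\approx$, so that $p \approx p'$ says that $p$ and $p'$ have the same realizer.

\begin{lemm}\label{basic}
Let $P$ be a partitioned assembly.
\begin{enumerate}
\item \emph{(Choice)} If $\forall p \in P \, \exists z \in S \, \Phi(p,z)$ holds in $\Eff$, where $S$ is any object, then there is a morphism $h: P \to S$ such that $\forall p \in P \, \Phi(p, hp)$ holds.
\item \emph{(Uniformity)} If $h: P \to P'$ is a morphism of partitioned assemblies, then it holds in $\Eff$ that $p \approx p'$ implies $hp \approx hp'$. Moreover, $\approx$ is equality on $N$ and is given componentwise on pullbacks.
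\end{enumerate}
\end{lemm}
\begin{proof}
(1) The projection $\{(p,z) : \Phi(p,z)\} \to P$ is epi, so it splits.

(2) Kernel pairs can be computed in partitioned assemblies, so $\approx$ is the set of pairs with equal realizers, with the realizers inherited from $P \times P$. It therefore suffices to check the claims on underlying sets. There they hold because $\rho(hp)$ is a function of $\rho(p)$ and the coding of pairs is injective.
\end{proof}

From now on we argue in the internal logic of $\Eff$, unless we say otherwise. The reasoning is intuitionistic, and every choice is justified by Lemma \ref{basic}(1).

\subsection{Groupoids} By groupoids, functors and natural isomorphisms we mean internal ones in $\Eff$. The object of objects of $X$ is denoted by $X_0$. Given a functor $f: B \to A$, we say that an object or arrow of $B$ lies \emph{over} its image. An arrow is \emph{vertical} if it lies over an identity, and a natural isomorphism is vertical if its components are. We write $b \sim_f b'$, or just $b \sim b'$, if there exists a vertical arrow $b \to b'$.

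\begin{defi}
A functor $f: B \to A$ is a \emph{fibration} if for each $b \in B_0$ and each $p: fb \to a$ there exists an arrow $b \to b'$ over $p$. It is an \emph{equivalence} if it is full, faithful and essentially surjective.

We let $\GPD$ be the category of those groupoids $X$ for which $X_0$ is a partitioned assembly, and functors between them. A groupoid is \emph{thin} if parallel arrows in it are equal, and $\EQ$ is the full subcategory of thin groupoids in $\GPD$.
\end{defi}

An essentially surjective fibration is surjective on objects, and a full functor which is surjective on objects is a fibration. So the trivial fibrations are the fully faithful functors which are surjective on objects.

Let $X$ be any groupoid and let $e: P \to X_0$ be an epimorphism from a partitioned assembly. Taking $P$ as the objects, and the arrows $ep \to ep'$ as the arrows $p \to p'$, we obtain an object $QX$ of $\GPD$ and a trivial fibration $e: QX \to X$. We call this a \emph{cover} of $X$. By Theorem \ref{rr}, every groupoid has a cover.

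\begin{lemm}\label{lift}
Let $e: X' \to X$ be a trivial fibration between arbitrary groupoids and let $C$ be in $\GPD$. Then each functor $C \to X$ lifts along $e$. For $h, h': C \to X'$, each natural isomorphism $eh \Rightarrow eh'$ is the image of a unique natural isomorphism $h \Rightarrow h'$.
\end{lemm}
\begin{proof}
Objects can be lifted because $C_0$ is projective. Arrows, and components of natural isomorphisms, then have unique lifts because $e$ is fully faithful; functoriality and naturality follow from this uniqueness.
\end{proof}

\begin{theo}\label{pathcat}
Both $\GPD$ and $\EQ$ are path categories. In either one, two maps are fibrewise homotopic if and only if there is a vertical natural isomorphism between them.
\end{theo}
\begin{proof}
Axioms 1 and 2 are clear. Pullbacks are computed separately on objects and on arrows, so they stay within $\GPD$ by Theorem \ref{rr}. They preserve the lifting property, full faithfulness and surjectivity on objects, which gives axioms 3 and 6. Axiom 7 follows from Lemma \ref{lift}.

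If $w: B \to A$ is an equivalence in $\GPD$, choose for each $a \in A_0$ an object $va$ and an arrow $\theta_a: wva \to a$. There is a unique way of making $v$ a functor for which $\theta$ is natural. Then $wv \cong 1$, and $vw \cong 1$ because $w$ is fully faithful. Conversely, a functor with such a pseudo-inverse is an equivalence. So the equivalences are the maps which become invertible when naturally isomorphic functors are identified. This implies axiom 4.

Now let $f: B \to A$ be a fibration. Let $V$ be the groupoid whose objects are the vertical arrows $u$ of $B$, and whose arrows $u \to u'$ are the pairs $(q,q')$ with $q'u = u'q$. The functor $V \to B \times_A B$ given by source and target is a fibration, since $(q,q')$ lifts to an arrow $u \to q'uq^{-1}$. The functor $B \to V$ given by $b \mapsto 1_b$ is fully faithful, and it is essentially surjective because $(1_b, u)$ is an arrow $1_b \to u$ for each vertical $u: b \to b'$. Put $P_AB = QV$ and let $r$ be a lift of $B \to V$. This is a path object relative to $A$, and the case $A = 1$ is axiom 5. A vertical natural isomorphism between two functors $C \to B$ is the same thing as a lift of the pair to $V$. So the description of homotopies follows from Lemma \ref{lift}.

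All these constructions preserve thinness, so the proof also applies to $\EQ$.
\end{proof}

We will always use the path objects just constructed. The results of the next three sections hold for both categories, with the same proofs.

\section{Propositions and sets}

\begin{prop}\label{hlevels}
Let $f: B \to A$ be a fibration.
\begin{enumerate}
\item $f$ is propositional if and only if it is faithful and $fb = fb'$ implies $b \sim b'$; equivalently, if and only if it is fully faithful.
\item $f$ is a fibration of sets if and only if it is faithful.
\end{enumerate}
In particular, the sets in $\GPD$ are exactly the objects of $\EQ$.
\end{prop}
\begin{proof}
The diagonal $\Delta: B \to B \times_A B$ is faithful. An arrow $\Delta b \to \Delta b'$ is a pair $q, q': b \to b'$ with $fq = fq'$, so $\Delta$ is full exactly when $f$ is faithful. An object $(b,b')$ is isomorphic to one of the form $\Delta c$ exactly when $b \sim b'$.

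We have $\Delta = (s,t) r$ with $r$ an equivalence. So $f$ is propositional if and only if $\Delta$ is an equivalence, which gives the first description in (1). If $f$ is full, then $fb = fb'$ implies $b \sim b'$. Conversely, suppose this implication holds and let $p: fb \to fb'$. Lifting $p$ to $b \to b''$ and composing with a vertical arrow $b'' \to b'$ shows that $f$ is full.

By (1), $f$ is a fibration of sets if and only if $(s,t)$ is fully faithful. This holds if and only if $\Delta$ is fully faithful, which proves (2).
\end{proof}

An \emph{$A$-set} $S$ is a family $(S(a))_{a \in A_0}$ in $\Eff$ with a functorial action of the arrows of $A$. Its groupoid of elements $\el(S)$ has as objects the pairs $(a,x)$ with $x \in S(a)$, and as arrows $(a,x) \to (a',x')$ the arrows $p: a \to a'$ with $p \cdot x = x'$.

A fibration of sets $f: B \to A$ determines an $A$-set $|B|$. Here $|B|(a)$ is the quotient of $\{b : fb = a\}$ by $\sim$, and $p \cdot [b] = [b']$ for any arrow $b \to b'$ over $p$. This is well defined: if $q$ and $q'$ are arrows over $p$ and $u$ is a vertical arrow between their sources, then $q'uq^{-1}$ is a vertical arrow between their targets. There is an arrow $b \to b'$ over $p$ if and only if $p \cdot [b] = [b']$, and by faithfulness there is at most one. In other words, $B \to \el|B|$ is a trivial fibration over $A$. Note that $|B|$ is functorial in $B$, and that $|k^*B| \cong k^*|B|$ for every $k: C \to A$.

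\begin{prop}\label{sets}
Let $B$ and $C$ be fibrations of sets over $A$.
\begin{enumerate}
\item Sending $w$ to $|w|$ gives a bijection between fibrewise homotopy classes of maps $B \to C$ over $A$ and maps of $A$-sets $|B| \to |C|$.
\item A map $w: B \to C$ over $A$ is an equivalence if and only if $|w|$ is invertible.
\item For any $A$-set $S$, any cover of $\el(S)$ is a fibration of sets over $A$ whose associated $A$-set is isomorphic to $S$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A functor $B \to \el|C|$ over $A$ is the same thing as a map of $A$-sets $|B| \to |C|$, and the only vertical arrows in $\el|C|$ are identities. Now apply Lemma \ref{lift} to $C \to \el|C|$.

(2) If $|w|$ is invertible, then $w$ has a homotopy inverse by (1). If $w$ is an equivalence, then $|w|$ is injective because $w$ is full. It is surjective because for each $c$ there is an arrow $wb \to c$, over $p$ say, and then $[c] = |w|(p \cdot [b])$.

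(3) The projection $\el(S) \to A$ is a faithful fibration, and two objects of the cover are related by $\sim$ exactly when they have the same image in $\el(S)$.
\end{proof}

\begin{coro}\label{hoeff}
The homotopy category of $\EQ$ is equivalent to $\Eff$, via $X \mapsto |X|$.
\end{coro}
\begin{proof}
Take $A = 1$ in (1) and (3).
\end{proof}

\begin{lemm}\label{transport}
Let $\Gamma$ be a transport structure on a fibration of sets $f: B \to A$. If $\xi$ is an object of $PA$ with underlying arrow $p: fb \to a$, then $[\Gamma(b,\xi)] = p \cdot [b]$.
\end{lemm}
\begin{proof}
The pair $(1,p)$ is an arrow $rfb \to \xi$ in $PA$. The functor $\Gamma$ sends $(1_b, (1,p))$ to an arrow $\Gamma(b, rfb) \to \Gamma(b,\xi)$ over $p$, and $\Gamma(b, rfb) \sim b$.
\end{proof}

\section{Function spaces}

We form the strict dependent product of groupoids and then take a cover of it.

\begin{theo}\label{pi}
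The path categories $\GPD$ and $\EQ$ have homotopy $\Pi$-types.
\end{theo}
\begin{proof}
Let $g: Z \to Y$ and $f: Y \to X$ be fibrations. For $x \in X_0$, write $Y_x$ for the groupoid of objects over $x$ and arrows over $1_x$.

\emph{The groupoid $D$.} An object of $D$ is a pair $(x, \varphi)$, where $\varphi: Y_x \to Z$ is a functor such that $g\varphi$ is the inclusion. An arrow $(x,\varphi) \to (x',\varphi')$ is a pair $(p,\sigma)$, where $p: x \to x'$ and $\sigma$ assigns to each $q: y \to y'$ over $p$ an arrow $\sigma(q): \varphi y \to \varphi' y'$ over $q$, in such a way that
\begin{equation}\label{nat}
\sigma(v' q v) = \varphi'(v') \, \sigma(q) \, \varphi(v)
\end{equation}
for all arrows $v$ in $Y_x$ and $v'$ in $Y_{x'}$ for which this makes sense. The composite of $(p,\sigma)$ with $(p',\sigma')$ is $(p'p, \sigma'')$, where
\[ \sigma''(q'q) = \sigma'(q') \, \sigma(q) \qquad (q \text{ over } p, \ q' \text{ over } p'). \]
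Every arrow over $p'p$ has such a factorisation, since $f$ is a fibration. Any other factorisation has the form $(q'v^{-1})(vq)$ with $v$ vertical, and so gives the same value by \eqref{nat}. The new $\sigma''$ satisfies \eqref{nat}, as one sees by absorbing $v$ and $v'$ into the two factors, and associativity is checked on a factorisation into three. The identity on $(x,\varphi)$ is $(1_x, \varphi)$, and the inverse of $(p,\sigma)$ is $(p^{-1}, q \mapsto \sigma(q^{-1})^{-1})$.

\emph{Its universal property.} By the definition of composition there is a functor $\ev: D \times_X Y \to Z$ over $Y$, given by $((x,\varphi), y) \mapsto \varphi y$ and $((p,\sigma), q) \mapsto \sigma(q)$. Let $h: A \to X$ be any functor and let $m: A \times_X Y \to Z$ be a functor over $Y$. There is exactly one functor $\hat{m}: A \to D$ over $X$ with $\ev(\hat{m} \times_X 1) = m$. It sends an object $a$ to $(ha, m(a,-))$ and an arrow $\alpha$ to $(h\alpha, m(\alpha,-))$; both \eqref{nat} and the functoriality of $\hat{m}$ are instances of the functoriality of $m$. Now replace $A$ by $A \times I$, where $I$ is the free groupoid on a single arrow between two distinct objects. This shows that vertical natural isomorphisms $m \Rightarrow m'$ correspond to vertical natural isomorphisms $\hat{m} \Rightarrow \hat{m}'$.

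\emph{The projection $D \to X$ is a fibration.} We have to lift an arrow $p: x \to x'$ to an arrow with a given source $(x,\varphi)$. Let $T$ be a partitioned assembly with an epimorphism onto the object of all such triples $(x,\varphi,p)$; it suffices to construct a lift for each element of $T$. For each object $y'$ over $x'$ there exist an arrow $q_{y'}: y \to y'$ over $p$ and an arrow $k_{y'}: \varphi y \to z_{y'}$ over $q_{y'}$, because $f$ and $g$ are fibrations. The parameters in this statement range over $T \times_{X_0} Y_0$, which is a partitioned assembly. So we may choose these data as functions of the parameters. Put
\[ \varphi' y' = z_{y'}, \qquad \varphi'(v) = k_{y''} \, \varphi(q_{y''}^{-1} v \, q_{y'}) \, k_{y'}^{-1}, \qquad \sigma(q) = k_{y'} \, \varphi(q_{y'}^{-1} q), \]
for $v: y' \to y''$ in $Y_{x'}$ and for $q$ over $p$ with target $y'$. Then $\varphi'$ is a functor, $\varphi'(v)$ lies over $v$, and $\sigma(q)$ lies over $q$. Equation \eqref{nat} follows by substituting these formulas and cancelling. So $(p,\sigma): (x,\varphi) \to (x',\varphi')$ is the required lift.

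\emph{The $\Pi$-type.} Let $e: \Pi_f Z \to D$ be a cover and put $\varepsilon = \ev(e \times_X 1)$. Then $\Pi_f Z \to X$ is a fibration in $\GPD$. Given $m$ as above with $A$ in $\GPD$, use Lemma \ref{lift} to lift $\hat{m}$ to $M: A \to \Pi_f Z$. Then $\varepsilon(M \times_X 1) = m$. If also $\varepsilon(M' \times_X 1) \simeq_Y m$, then $eM'$ is vertically isomorphic to $\hat{m} = eM$, and so $M' \simeq_X M$ by Lemma \ref{lift}.

Finally, if $g$ is faithful, then $\sigma(q)$ is determined by $q$, $\varphi$ and $\varphi'$, so $\Pi_f Z \to X$ is faithful. In particular, $\Pi_f Z$ is thin if $X$ and $Z$ are, which settles the case of $\EQ$.
\end{proof}

\begin{lemm}\label{pointwise}
If $g$ is a fibration of sets, then so is $\Pi_f Z \to X$. In that case, two objects $d, d'$ of $\Pi_f Z$ over $x$ satisfy $d \sim d'$ as soon as $\varepsilon(d,y) \sim_g \varepsilon(d',y)$ for all $y$ over $x$.
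\end{lemm}
\begin{proof}
The first claim was just proved. For the second, let $ed = (x,\varphi)$ and $ed' = (x,\varphi')$. For $q: y \to y'$ in $Y_x$, composing $\varphi(q)$ with a vertical arrow $\varphi y' \to \varphi' y'$ shows that there is an arrow $\varphi y \to \varphi' y'$ over $q$. It is unique because $g$ is faithful; call it $\sigma(q)$. Uniqueness also gives \eqref{nat}, so $(1_x,\sigma)$ is a vertical arrow $d \to d'$.
\end{proof}

\section{Discrete fibrations}

The definition of discreteness in \cite{vdb} makes literal sense in our categories.

\begin{defi}
A fibration $f: B \to A$ is \emph{standard discrete} if the function $(f, \rho): B_0 \to A_0 \times N$ is injective. It is \emph{discrete} if it is an equivalence followed by a standard discrete fibration. A discrete fibration of sets is also called a \emph{fibration of discrete sets}.
\end{defi}

\begin{prop}\label{criterion}
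A fibration $f: B \to A$ is discrete if and only if the following holds in $\Eff$:
\begin{equation}\label{D}\tag{D}
\text{for all } b, b' \in B_0, \text{ if } fb = fb' \text{ and } b \approx b', \text{ then } b \sim b'.
\end{equation}
\end{prop}
\begin{proof}
Suppose $f = gw$ with $w$ an equivalence and $g$ standard discrete. If $fb = fb'$ and $b \approx b'$, then $wb \approx wb'$ by uniformity, and so $wb = wb'$. Since $w$ is full, $b \sim b'$.

Conversely, assume \eqref{D}. Working externally for a moment, pick one element from each non-empty fibre of the function $(f,\rho)$. These elements, with their realizers, form a partitioned assembly $B'_0$, and sending each element to its representative is a morphism $w: B_0 \to B'_0$, since it does not change realizers. Let $B'$ be the full subgroupoid of $B$ on $B'_0$. By \eqref{D} we may choose vertical arrows $u_b: b \to wb$. Putting $w(q) = u_{b'} q u_b^{-1}$ for $q: b \to b'$ makes $w$ an equivalence $B \to B'$ over $A$. The map $B' \to A$ is a fibration, since a lift $b \to b'$ in $B$ can be followed by $u_{b'}$, and it is standard discrete by construction.
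\end{proof}

\begin{theo}\label{small}
The fibrations of discrete sets form an impredicative class of small fibrations satisfying resizing. So do the discrete propositional fibrations, which are just the propositional fibrations.
\end{theo}
\begin{proof}
By Propositions \ref{hlevels} and \ref{criterion}, the first class consists of the faithful fibrations satisfying \eqref{D}.

\emph{Resizing.} A propositional fibration is faithful and satisfies \eqref{D} even without the hypothesis $b \approx b'$. This also takes care of isomorphisms.

\emph{Homotopy pullbacks.} Let $(f',k): B' \to A' \times_A B$ be an equivalence, where $f: B \to A$ is faithful and satisfies \eqref{D}. Then $f'$ is faithful. If $f'b = f'b'$ and $b \approx b'$, then $kb$ and $kb'$ lie in one fibre and $kb \approx kb'$ by uniformity. So $kb \sim kb'$, and hence $b \sim b'$ because $(f',k)$ is full.

\emph{Composition.} Let $g: C \to B$ and $f: B \to A$ be faithful fibrations satisfying \eqref{D}. Then $fg$ is faithful. Let $K$ be the partitioned assembly of pairs $(c,c')$ with $fgc = fgc'$ and $c \approx c'$, that is, the kernel pair of $(fg,\rho)$. For such a pair we have $gc \approx gc'$, so $gc \sim_f gc'$. Lifting an arrow which witnesses this, we find an object over $gc'$ related to $c$ by $\sim_{fg}$. By choice there is a morphism $\lambda: K \to C_0$ with
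\[ g\lambda(c,c') = gc' \quad \text{and} \quad c \sim_{fg} \lambda(c,c'). \]
Now $(c,c') \approx (c',c')$ in $K$, so $\lambda(c,c') \approx \lambda(c',c')$ by uniformity. Both objects lie over $gc'$, so \eqref{D} for $g$ gives the middle step in
\[ c \sim_{fg} \lambda(c,c') \sim_g \lambda(c',c') \sim_{fg} c'. \]
Hence $c \sim_{fg} c'$.

\emph{Impredicativity.} Let $g: Z \to Y$ be a faithful fibration satisfying \eqref{D} and let $f: Y \to X$ be any fibration. Suppose $d \approx d'$ are objects of $\Pi_f Z$ over $x$. For each $y$ over $x$ we have $(d,y) \approx (d',y)$, and so $\varepsilon(d,y) \approx \varepsilon(d',y)$ by uniformity. Both objects lie over $y$, so $\varepsilon(d,y) \sim_g \varepsilon(d',y)$. By Lemma \ref{pointwise}, $\Pi_f Z \to X$ is faithful and $d \sim d'$. Any other homotopy $\Pi$-type is equivalent to this one over $X$, and is therefore a homotopy pullback of it.

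As for the second class, we saw that all propositional fibrations are discrete. They are the fully faithful fibrations, so they include the isomorphisms and are closed under composition and homotopy pullback. They are closed under $\Pi_f$ by Lemma \ref{pointwise} and Proposition \ref{hlevels}(1).
\end{proof}

\section{Univalent representations}

Let $\mathcal{P}$ be the groupoid in $\Eff$ whose objects are the partial equivalence relations $R$ on $N$, and whose arrows $R \to R'$ are the bijections $N/R \to N/R'$ between their sets of equivalence classes. This is meant internally, so the relations are not required to be $\lnot\lnot$-stable. Let $U$ be a cover of $\mathcal{P}$, write $R_u$ for the relation underlying $u \in U_0$, and let $S$ be the $U$-set with $S(u) = N/R_u$. Take a partitioned assembly $E_0$ and an epimorphism
\[ E_0 \longrightarrow \{ (u,n) \in U_0 \times N : n \mathrel{R_u} n \}. \]
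Composing with $(u,n) \mapsto (u,[n])$ gives an epimorphism onto the objects of $\el(S)$. Let $E$ be the resulting cover of $\el(S)$, and let $\pi: E \to U$ be the projection.

\begin{theo}\label{universe}
In $\GPD$, the map $\pi: E \to U$ is a univalent representation for the fibrations of discrete sets.
\end{theo}
\begin{proof}
By Proposition \ref{sets}(3), $\pi$ is a fibration of sets and $|E| \cong S$. Suppose $z \approx z'$ lie in one fibre of $\pi$. Uniformity, applied to the morphism $E_0 \to N$, shows that they have the same image $(u,n)$, and so $z \sim z'$. Thus $\pi$ is discrete.

Let $f: B \to A$ be a fibration of discrete sets. By \eqref{D}, for each $a \in A_0$ the assignment
\[ \rho(b) \mapsto [b] \qquad (fb = a) \]
is a well-defined surjection from a subset of $N$ onto $|B|(a)$. Its kernel is a partial equivalence relation $R_a$, and it induces a bijection $N/R_a \cong |B|(a)$. Carrying the action of $A$ across these bijections makes $a \mapsto R_a$ a functor $A \to \mathcal{P}$, which lifts to $k: A \to U$ by Lemma \ref{lift}. By construction $|B| \cong k^*S \cong |k^*E|$. So Proposition \ref{sets} provides an equivalence $B \to k^*E$ over $A$, and $\pi$ is a representation.

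Finally, let $k, l: A \to U$ and let $w: k^*E \to l^*E$ be an equivalence over $A$. Then $|w|$ is an isomorphism of $A$-sets $k^*S \to l^*S$. Its components are bijections $S(ka) \to S(la)$, that is, arrows $ka \to la$ in $U$, and equivariance says that they are natural. By Lemma \ref{lift} they underlie a homotopy $H: A \to PU$ from $k$ to $l$. By Lemma \ref{transport}, the map $w'$ induced by $H$ satisfies $|w'| = |w|$. Hence $w' \simeq_A w$ by Proposition \ref{sets}(1), and $\pi$ is univalent.
\end{proof}

\begin{coro}\label{propuniverse}
In $\EQ$, the propositional fibrations have a univalent representation.
\end{coro}
\begin{proof}
Repeat the construction with the full subgroupoid of $\mathcal{P}$ on those $R$ for which any two elements of $N/R$ are equal. There is at most one bijection between two such sets, so $U$ is thin, and hence so is $E$. The fibration $\pi$ is now propositional. If $f$ is propositional, then it is discrete and each $R_a$ lies in this subgroupoid. So the proof of Theorem \ref{universe} applies unchanged.
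\end{proof}

\begin{coro}\label{smallobjects}
An object $X$ of $\EQ$ is discrete if and only if $|X|$ is a subquotient of $N$. In particular, the universe $U$ of Theorem \ref{universe} contains $2$, $N$ and $N^N$.
\end{coro}
\begin{proof}
If $X$ is discrete, then $|X| \cong N/R$ for some $R$, as in the proof of Theorem \ref{universe}. Conversely, any such $R$ lifts to a point $u: 1 \to U$, and then $X$ is equivalent to $u^*E$ by Proposition \ref{sets}. This covers $2$ and $N$, and $N^N$ follows by impredicativity.
\end{proof}

\begin{rema}
As in \cite{vdb}, and for the same well-known reason, the class of all discrete fibrations in $\EQ$ has no univalent representation. Its base would be thin, so by Lemma \ref{transport} no homotopy could induce the non-trivial automorphism of $2$.
\end{rema}

\begin{rema}\label{notassembly}
The arrows of the groupoid $U$ of Theorem \ref{universe} do not form an assembly. Given a truth value $\omega$, consider the quotient of $\{0,1\}$ in which $0 = 1$ holds to the extent $\omega$. The bijection exchanging $0$ and $1$ equals the identity precisely when $\omega$ holds, so equality of arrows is not $\lnot\lnot$-stable.
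\end{rema}

\section{Conclusion and directions for future research}

We can now state the two main theorems of \cite{vdb}, with $\EQ$ and $\GPD$ as witnesses.

\begin{theo}
The category $\EQ$ is a path category with homotopy $\Pi$-types, and its homotopy category is equivalent to the effective topos. Its discrete propositional fibrations form an impredicative class of small fibrations, which has a univalent representation and satisfies propositional resizing.
\end{theo}
\begin{proof}
Combine Theorems \ref{pathcat}, \ref{pi} and \ref{small} with Corollaries \ref{hoeff} and \ref{propuniverse}.
\end{proof}

\begin{theo}
The category $\GPD$ is a path category with homotopy $\Pi$-types. Its fibrations of discrete sets form an impredicative class of small fibrations, which has a univalent representation and satisfies propositional resizing. Moreover, its sets are exactly the objects of $\EQ$, and the small ones correspond to the subquotients of $N$ in $\Eff$.
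\end{theo}
\begin{proof}
Combine Theorems \ref{pathcat}, \ref{pi}, \ref{small} and \ref{universe} with Proposition \ref{hlevels} and Corollary \ref{smallobjects}.
\end{proof}

That the first category consists of the sets in the second is a relationship which \cite{vdb} anticipates for $\mathbb{EFF}$ and $\mathbb{EFF}_1$ but does not prove.

\begin{rema}\label{choice}
Resizing for the category $\mathbb{EFF}$ of \cite{vdb} implies the axiom of choice. Let $q: B \to A$ be a surjection of sets. Give all elements of $A$ and $B$ the realizer $0$. Let the set of $1$-cells between two elements be $\{0\}$ if they are equal (in $A$) or have the same image under $q$ (in $B$), and empty otherwise. Then $q$ is a propositional fibration. Suppose $q = gw$, with $g$ standard discrete and $w$ an equivalence with homotopy inverse $v$. All elements $wb$ have the same realizer, so $wb$ depends only on $qb$; say $w = \bar{w}q$. From $vw \simeq 1$ we get $qv\bar{w}q = q$, so $v\bar{w}$ is a section of $q$.
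\end{rema}

Two questions are left open by our argument.
\begin{description}
\item[Choice] We rely on choice in Theorem \ref{rr} and Proposition \ref{criterion}. Is there a comparably simple construction of a univalent universe of discrete sets, with resizing, which does without it?
\item[Higher levels] Condition \eqref{D} concerns objects only, which is enough for fibrations of sets. Imposing it on all iterated path objects seems a natural way to approach the categories $\mathbb{EFF}_n$ and $\mathbb{EFF}_\infty$ conjectured in \cite{vdb}, and it would be interesting to compare the result with the universes of \cite{maruyama1,maruyama2}.
\end{description}

\end{document}
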